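\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\ee}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Classification of entire solutions]{Classification of Entire Solutions of the Diffusive Lotka--Volterra System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the bounded nonnegative entire solutions with $\inf(u+v)=0$ of
\[
u_t=u_{xx}+u(1-u-av),\qquad v_t=dv_{xx}+rv(1-v-bu),\qquad x\in\R,
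\]
in two regimes: $d=r=1$ with arbitrary $a,b>0$, and weak competition with $(d-1)(r-1)\ge0$. Nothing is assumed about fronts, speeds or decay rates at $t=-\infty$, and critical speeds are included. The solutions correspond bijectively to pairs of finite measures on sets of velocities. The measure of the slower species is arbitrary. It determines the velocities available to the faster species, which may form a disconnected set with gaps of length $2\sqrt a$. For $d=1$ and weak competition we obtain the complete list of all entire solutions.
\end{abstract}
\maketitle

\section{Introduction}

A standard model for two competing species that disperse along a line is
\begin{equation}\label{LV}
\begin{cases}
u_t=u_{xx}+u(1-u-av),\\
v_t=dv_{xx}+rv(1-v-bu),
\end{cases}
\end{equation}
with $a,b,d,r>0$. It has the equilibria $\mathbf 0$, $\mathbf e_1=(1,0)$ and $\mathbf e_2=(0,1)$. Under weak competition, $a,b<1$, all positive solutions of the kinetic system converge to $\mathbf e_*=(u_*,v_*)=(\frac{1-a}{1-ab},\frac{1-b}{1-ab})$.

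By an \emph{entire solution} we mean a bounded nonnegative classical solution on $\R^2$. It takes values in $[0,1]^2$, and each component is positive or identically zero. The set $\cE$ of entire solutions contains every large-time limit of translates of solutions of the Cauchy problem. We write
\[
\cE_0=\{\inf(u+v)=0\},\qquad \cE_1=\{\inf u>0\},\qquad \cE_2=\{\inf v>0\}
\]
for three subsets of $\cE$. The class $\cE_0$ describes the invasion of open space.

Many particular entire solutions are known. They include traveling waves from $\mathbf 0$ to $\mathbf e_*$ \cite{TF,CHW} and solutions built from finitely many fronts \cite{MT,GW,WL}. Lam, Salako and Wu \cite{LSW} constructed finite-dimensional families in $\cE_0$ that originate from a Fisher--KPP front and develop the stacked fronts of \cite{GL,LLL}. They posed the general structure of $\cE$ as an open direction. For the scalar Fisher--KPP equation, Hamel and Nadirashvili \cite{HN1,HN2} built entire solutions from measures and conjectured that these are dense among all entire solutions. Guo, Wang and Zhou \cite{GWZ} recently proved this conjecture. We know of no corresponding classification for \eqref{LV}.

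The scalar theory rests on concavity and on the fact that the unstable state is minimal. Both fail for \eqref{LV}, where $\mathbf 0$ is not extremal in the competitive order. Moreover, one species can be established behind a front while the other is still rare, so the linearization at $\mathbf 0$ is in general the wrong linear problem. The aim of this paper is to find the right one and to classify $\cE_0$ with it.

\subsection*{Statement of Main Results}
Let $\cM(S)$ be the set of finite nonnegative Borel measures on $S$, zero included. Consider a linear parabolic equation in a backward cone
\[
\cC=\{t<0,\ -\sigma_-|t|<x<\sigma_+|t|\},
\]
with zero lateral boundary values and solution operator $G_{t,s}$. The \emph{trace} of a function $w$ is $\lim_{s\to-\infty}G_{t,s}w(s,\cdot)$, if this limit exists. For $h_t=h_{xx}+\rho^2h$, the nonnegative solutions are exactly the functions $\int k^\rho_y\,d\mu(y)$ with $\mu\in\cM([-\sigma_-,\sigma_+])$. The kernel $k_y^\rho$ is explicit, and the index $y$ is a velocity in backward time; see Section~\ref{s2}.

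\begin{theorem}[Equal rates]\label{T1}
Let $d=r=1$ and $a,b>0$. For every $(u,v)\in\cE_0$, both components have traces for $h_t=h_{xx}+h$ in $\{|x|<2|t|\}$, say $\int k^1_y\,d\mu$ and $\int k_y^1\,d\nu$. The map $(u,v)\mapsto(\mu,\nu)$ is a bijection from $\cE_0$ onto $\cM([-2,2])^2$.
\end{theorem}

Taking $v\equiv0$, we see that the entire solutions $U\not\equiv1$ of $U_t=U_{xx}+U(1-U)$ form a family $U_\nu$, $\nu\in\cM([-2,2])$. This scalar case is essentially contained in \cite{GWZ}, with another parametrization. The function $V_\nu(t,x)=U_\nu(rt,\sqrt{r/d}\,x)$ solves
\begin{equation}\label{KPP}
V_t=dV_{xx}+rV(1-V).
\end{equation}
As $t\to-\infty$, its right and left fronts have the speeds
\[
c_\pm=\sqrt{dr}\Big(\frac{y_\pm}2+\frac2{y_\pm}\Big)\in[2\sqrt{dr},\infty],\qquad y_\pm=\max\big(\{0\}\cup\pm\supp\nu\big).
\]
Let $a<1$ and $\gamma=\sqrt{1-a}$. Each of the two sides is of one of three types, and sides of the last two types are called \emph{slow}.

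\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Side & Condition & $\sigma_\pm$ & $S_\pm$\\ \hline
fast & $c_\pm\ge2$ & $2$ & $[0,2]$\\ \hline
shielded & $c_\pm<2$, \ $c_\pm+2\sqrt a\ge2\gamma$ & $2$ & $[0,c_\pm]$\\ \hline
permeable & $c_\pm+2\sqrt a<2\gamma$ & $2\gamma$ & $[0,c_\pm]\cup(c_\pm+2\sqrt a,\,2\gamma]$\\ \hline
\end{tabular}
\end{center}

\noindent On a permeable side we add the endpoint $c_\pm+2\sqrt a$ to $S_\pm$ exactly when the expectation \eqref{outer} below is finite there. Put $S_\nu=S_+\cup(-S_-)$. For each $y\in S_\nu$, Proposition~\ref{martin} gives a unique normalized minimal solution $h_y$, with velocity $y$, of
\begin{equation}\label{lin}
\cL h:=h_t-h_{xx}-(1-aV_\nu)h=0\ \text{ in }\cC,\qquad h=0\ \text{ on the lateral boundary}.
\end{equation}

\begin{theorem}[Weak competition]\label{T2}
Let $0<a,b<1$, $0<d,r\le1$ and $dr<1$. For every $(u,v)\in\cE_0$ the following hold.
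\begin{enumerate}
\item As $s\to-\infty$, the solution of \eqref{KPP} with data $v(s,\cdot)$ at time $s$ converges to $V_\nu$, for some $\nu\in\cM([-2,2])$.
\item The function $u$ has a trace for \eqref{lin}, equal to $\int h_y\,d\mu$ for a unique $\mu\in\cM(S_\nu)$.
\end{enumerate}
The map $(u,v)\mapsto(\nu,\mu)$ is a bijection from $\cE_0$ onto
\[
\{(\nu,\mu):\ \nu\in\cM([-2,2]),\ \mu\in\cM(S_\nu)\}.
\]
\end{theorem}

Exchanging the species and rescaling replaces $(d,r,a,b)$ by $(1/d,1/r,b,a)$. Hence, under weak competition, the two theorems classify $\cE_0$ whenever $(d-1)(r-1)\ge0$. This includes $d=1$ with any $r$, and $r=1$ with any $d$.

\begin{theorem}[The remaining solutions]\label{T3}
Let $0<a,b<1$. Then $\cE=\cE_0\cup\cE_1\cup\cE_2$ and $\cE_1\cap\cE_2=\{\mathbf e_*\}$. If $d\le1$, the trace of $u$ for $h_t=h_{xx}+\gamma^2h$ in $\{|x|<2\gamma|t|\}$ defines a bijection from $\cE_2\setminus\{\mathbf e_*\}$ onto $\cM([-2\gamma,2\gamma])$. The symmetric statement holds for $\cE_1$ if $d\ge1$. In particular, for $d=1$ and every $r>0$, Theorems \ref{T1}--\ref{T3} list all entire solutions of \eqref{LV}.
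\end{theorem}

\begin{remark}
The gap of length $2\sqrt a$ is a backward-in-time counterpart of the nonlocal pulling found in \cite{GL}. On a shielded side we show that $u$ is exponentially small throughout $0\le\pm x\le2|t|$, so no front of $u$ slower than $2$ can follow the front of $v$. If $a\ge1/2$, every slow side is shielded.
\end{remark}

\begin{remark}
We do not treat $\cE_0$ when $(d-1)(r-1)<0$, or when $\max\{a,b\}\ge1$ and $(d,r)\ne(1,1)$. Nor do we treat $\cE_1$ for $d<1$ or $\cE_2$ for $d>1$.
\end{remark}

Several tools come from elsewhere. Absorbing boundaries and Bessel processes at the critical speed go back to Bramson \cite{Br}. Li--Yau inequalities are used for the scalar problem in \cite{GWZ}, and Martin boundaries appear in related problems in \cite{BGKM,Fr}. We also use the sliding method \cite{BN} and a supersolution in the spirit of \cite{LLW}.

Section \ref{s2} studies the linear problem \eqref{lin}. Section \ref{s3} proves Theorem \ref{T1} and describes $V_\nu$. Section \ref{s4} constructs the solutions of Theorem \ref{T2}, and Section \ref{s5} determines the behavior of an arbitrary element of $\cE_0$ at $t=-\infty$. Section \ref{s6} completes the proofs. A boundary estimate is proved in the appendix.

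\section{Study of a linearized problem}\label{s2}

Large constants $C$ and small constants $\eta,\theta>0$ may change from line to line. Estimates are meant for $t\le-T$ with $T$ large; solutions defined there extend uniquely forward in time. Multiplying a nonnegative supersolution by the bounded factor $\exp(e^{\eta't})$, with $0<\eta'<\eta$, absorbs an error $O(e^{\eta t})$ in the zeroth order coefficient. We call this \emph{correcting} the supersolution. We usually argue on the side $+$, the other being symmetric.

\subsection{Two classical tools}
Let $w>0$ solve $w_t=Dw_{xx}+gw$ on $(t-\ell^2,t]\times(x-\ell,x+\ell)$, and let $\partial_c=\partial_t+c\partial_x$. The Li--Yau inequality \cite[Theorem 1.2]{LY} gives, at $(t,x)$ and for every $\alpha>1$,
\begin{equation}\label{LY}
\partial_c\log w\ge g-\frac{\alpha c^2}{4D}-C_{\alpha,D}\big(\ell^{-2}+\|g_x\|_\infty^{2/3}+\|g_{xx}\|_\infty^{1/2}\big).
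\end{equation}
If $g,g_x,g_{xx}$ are bounded, integration along a segment gives the Harnack inequality
\begin{equation}\label{Har}
w(s,z)\le w(t,x)\exp\big(C(t-s)+C|x-z|^2/(t-s)\big),\qquad s<t .
\end{equation}
By compactness of $\cE$ and the strong maximum principle, an entire solution that is close to $\mathbf 0$ or $\mathbf e_2$ at one point is close to it, with its derivatives, on a large neighborhood. So for each $\eps>0$ there is $\delta>0$ such that, for $|c|\le2$, positive components satisfy
\begin{equation}\label{LYe}
\begin{aligned}
&\partial_c\log u\ge1-\tfrac{c^2}4-\eps,\quad \partial_c\log v\ge r-\tfrac{c^2}{4d}-\eps&&\text{where } u+v\le\delta,\\
&\partial_c\log u\ge1-a-\tfrac{c^2}4-\eps&&\text{where } u+1-v\le\delta .
\end{aligned}
\end{equation}

Put $\ee^\rho_\lambda=e^{\lambda x+(\rho^2+\lambda^2)t}$ and $\xi_\pm=\sigma_\pm|t|\mp x$. The Appell transformation $(t,x)\mapsto(1/|t|,x/|t|)$ turns $h_t=h_{xx}+\rho^2h$ in $\cC$ into the heat equation on the interval $(-\sigma_-,\sigma_+)$. By Widder's theorem for a finite rod \cite[Ch.~VIII]{Wi}, each nonnegative solution with zero lateral values is $\int k_y^\rho\,d\mu$ for a unique $\mu\in\cM([-\sigma_-,\sigma_+])$. For interior $y=2\lambda$,
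\[
k_y^\rho=\text{const}\cdot\sum_{n\in\mathbb Z}\big(\ee^\rho_{\lambda+n(\sigma_++\sigma_-)}-\ee^\rho_{\sigma_+-\lambda+n(\sigma_++\sigma_-)}\big),\qquad k_y^\rho(-1,0)=1,
\]
and $k^\rho_y$ extends continuously to the endpoints. The two-sided bounds for the Dirichlet heat kernel of an interval \cite{PSZ} read
\begin{equation}\label{ker}
k_y^\rho\asymp\ee^\rho_{y/2}\prod_\pm\min\{\xi_\pm,(\sigma_\pm\mp y)^{-1}\}\qquad(t\le-1).
\end{equation}
In particular, if $h=\int k^\rho_y\,d\mu$, $y\in\supp\mu$ and $-\sigma_-<y'<\sigma_+$, then
\begin{equation}\label{low}
h(t,y'|t|)\ge\exp\Big[\Big(\rho^2-\frac{y'^2}4+\frac{(y-y')^2}4+o(1)\Big)t\Big].
\end{equation}

\subsection{Barriers}
For the rest of this section, $V$ is an entire solution of \eqref{KPP} with the following properties, which we verify for $V_\nu$ in Proposition \ref{Vprop}.
\begin{itemize}
\item[(V1)] For finite $c\le c_\pm$, $V\le Ce^{-\theta(c|t|\mp x)}$ on $\{\pm x\ge0\}$.
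\item[(V2)] For $c>c_\pm$, $1-V\le Ce^{\eta t}$ on $\{\pm x\ge c|t|\}$.
\item[(V3)] $V(t,\cdot)$ is first nonincreasing and then nondecreasing; either part may be absent.
\end{itemize}
The case $V\equiv0$ is allowed. Both sides are then fast and $a$ plays no role. Let $\cH$ be the set of nonnegative solutions of \eqref{lin}, and put
\[
\omega_\pm=\min\{c_\pm,2\},\quad\gamma_\pm=\sigma_\pm/2,\quad E_\pm=e^{-\gamma_\pm\xi_\pm},\quad E=E_++E_-,\quad\xi=\min\xi_\pm .
\]

Along a line $x=y(t_0-t)$ with $-\omega_-<y<\omega_+$, $V$ and its derivatives tend to zero as $t\to-\infty$. We apply \eqref{LY} along these lines, and then \eqref{Har} to cross a slow front. For every $w\in\cH$ and $\eps>0$ this gives
\begin{equation}\label{star}
w(t,y|t|)\le C_\eps e^{(1-y^2/4-\eps)t},
\end{equation}
uniformly for $|y|$ up to $2-\eps$ on a fast side, and up to some number greater than $c_\pm$ on a slow side.

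On each slow side we fix $c'_\pm>c_\pm$, as close to $c_\pm$ as needed. If the side $+$ is shielded, choose $\lambda$ with $\max\{0,c_+/2-\sqrt a\}<\lambda<\min\{c_+/2,1-\sqrt a\}$. Every $w$ obeying \eqref{star} then satisfies
\begin{equation}\label{shield}
w\le C\ee^\gamma_\lambda\ \text{ on }\{x=c'_+|t|\},\qquad\text{while}\quad\ee^\gamma_\lambda\le e^{\eta t}\ \text{ for }0\le x\le2|t|.
\end{equation}
If the side $+$ is permeable, we require $c'_++2\sqrt a<2\gamma$ and set
\[
R_+=\min\{\ee^1_{c'_+/2},\ \ee^\gamma_{c'_+/2-\sqrt a}\}.
\]
The two exponentials agree on $x=c'_+|t|$, and the second is the smaller one for larger $x$. A direct computation gives
\begin{equation}\label{R}
\ee^\gamma_\lambda\le e^{((\lambda-c'_+/2)^2-a)t}R_+\quad\text{for }x\le c'_+|t|,\ \lambda\ge c'_+/2 .
\end{equation}
Let $R$ be the sum of the $R_\pm$ over the permeable sides. Let $m=\gamma^2$ on $\{\pm x>c'_\pm|t|\}$ for those sides, and $m=1$ elsewhere. Then $R\le Ce^{\eta t}$ in $\cC$, and $1-aV\le m+Ce^{\eta t}$.

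A \emph{barrier} is a function $B\ge0$ with $B_t\ge DB_{xx}+mB$ weakly for all $D\in(0,1]$. A corrected barrier is a supersolution of $\cL$. The function $R$ is a barrier, since its smooth pieces are convex and its corners are concave. Suppose that $\varphi(t,\zeta)$ satisfies $0\le\varphi\le\Lambda$ and $\varphi_t\ge\varphi_{\zeta\zeta}$, and that $e^{-\gamma_\pm\zeta}\varphi$ is convex in $\zeta$. By \eqref{R} with $\lambda=\gamma$, for a fixed small $\eta_0>0$ the function
\[
B[\varphi]=\sum_\pm E_\pm\,\varphi(t,\xi_\pm)+\frac\Lambda{\eta_0}e^{\eta_0t}R
\]
is a barrier, and $(\partial_t-\partial_{xx}-m)B[\varphi]\ge\sum_\pm E_\pm(\varphi_t-\varphi_{\zeta\zeta})$. For small $\theta$, let $\cB$ be the corrected $B[2-e^{-\theta\zeta}]$. In $\cC$ we have $\cB\asymp E+e^{\eta_0t}R$, $\cB_t\ge0$, and
\begin{equation}\label{B}
\cL\cB\ge\theta^2\cN,\qquad\cN:=\sum_\pm e^{-(\gamma_\pm+\theta)\xi_\pm}.
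\end{equation}
On the half $\{\pm x\ge0\}$ of a fast side, $m=1$, so there $\cL\cB\ge\theta^2\cN+aV\cB$.

\subsection{Minimal solutions}
Let $X_s$ be Brownian motion with generator $\partial_{xx}$, started at $X_{s_0}=x_0$ and viewed as the space-time path $(-s,X_s)$. For $0\ne h\in\cH$, let $Q^h$ be the law whose density up to time $s$ is
\[
\frac{h(-s,X_s)}{h(-s_0,x_0)}\exp\Big(\int_{s_0}^s(1-aV)\Big)\mathbf 1_{\{\text{the path stays in }\cC\}} .
\]
We use the standard facts of Martin's theory \cite{Doob,Dy}. Every $h\in\cH$ is a unique mixture of minimal elements, normalized by $h(-1,0)=1$. A function $h$ is minimal if and only if $Q^h$ has a trivial tail. In that case $h$ is $Q^h$-a.s.\ the limit of the normalized Green functions with pole $(-s,X_s)$. For any other minimal $h'$, the ratio $h'/h$ tends to $0$ along $Q^h$-almost every path.

The Green function is totally positive of order two \cite{KM}. Comparing the limits along two typical paths, we see that the ratio of any two minimal solutions is monotone in $x$.

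For the kernels $k_y^\gamma$ of the constant coefficient problem, the analogous law $Q_y$ has $X_s/s\to y$ almost surely.

\begin{proposition}\label{martin}
The normalized minimal elements of $\cH$ form a family $h_y$, with $X_s/s\to y$ in $Q^{h_y}$-probability. There is exactly one for each $y\in[-\omega_-,\omega_+]$. The others have $c_\pm<\pm y\le\sigma_\pm$. For such $y$ there is one exactly when
\begin{equation}\label{outer}
Q_y\Big[\exp\Big(a\int_{s_0}^\infty\big(1-V(-s,X_s)\big)ds\Big)\Big]<\infty,
\end{equation}
and $h_y$ is then a multiple of $k_y^\gamma$ times this expectation. Condition \eqref{outer} fails if $\pm y<c_\pm+2\sqrt a$. On a permeable side it holds if $\pm y>c_\pm+2\sqrt a$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $y\in[0,\omega_+]$. Let $h$ be a limit of normalized Green functions with poles $(-s_n,x_n)$, where $s_n\to\infty$ and $x_n/s_n\to y$. Put $\zeta_s=ys-X_s$ and start from $\zeta_{s_0}=1$. We claim that there is $M$, independent of $h$, such that for large fixed $s_0$ the family $\zeta_s/\sqrt s$ is tight under $Q^h$ and
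\begin{equation}\label{two}
\liminf_{s\to\infty}Q^h(\zeta_s\le M\sqrt s)>0,\qquad\liminf_{s\to\infty}Q^h(\zeta_s\ge M\sqrt s)>0 .
\end{equation}

By (V3), $V=V_++V_-$ with $V_\pm\ge0$, where $V_+$ is nondecreasing and $V_-$ is nonincreasing in $x$. Let $\Pi_n$ be the Brownian bridge to the pole, and set
\[
\Phi_\pm=e^{-a\int V_\pm}\mathbf 1_{\{\pm X_s<\sigma_\pm s\text{ for all }s\}} .
\]
On each finite time interval, $Q^h$ is the limit of the laws $Q_n\propto\Phi_+\Phi_-\Pi_n$. Let also $Q_n^+\propto\Phi_+\Pi_n$. The weights are products of one-time factors and the heat kernel is totally positive. So $\Pi_n$, $Q_n$ and $Q_n^+$ satisfy the FKG inequality and are stochastically monotone in their endpoints \cite{KR}. We order paths by $\zeta$; then $\Phi_+$ is increasing and $\Phi_-$ is decreasing.

Let $z_n=ys_n-x_n=o(s_n)$, and let $\hat\Pi_n$ be the three-dimensional Bessel bridge for $\zeta$ from $1$ to $|z_n|+1$. Raising the endpoint and conditioning on $\{\zeta>0\}$ shows that $Q_n$ and $Q_n^+$ are dominated by the normalizations of $\Phi_+\Phi_-\hat\Pi_n$ and $\Phi_+\hat\Pi_n$, respectively. Under $\hat\Pi_n$, $\zeta$ is the modulus of a three-dimensional Brownian bridge. Hence $\hat\Pi_n[\int e^{-\theta\zeta_s}ds]\le C$. Also, for small fixed $\eps$ and large $n$, the event $\{\zeta_s\le\eps s\text{ for all }s\}$ has probability close to one when $s_0$ is large. On this event (V1) gives $V_+\le Ce^{-\theta\zeta_s}$ and $V_-\le Ce^{-\theta s}$. Therefore
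\[
\hat\Pi_n[\Phi_+\Phi_-]\ge c>0,\qquad\hat\Pi_n(\Phi_-<\tfrac12)\le\delta(s_0),
\]
where $c$ does not depend on $s_0$ and $\delta(s_0)\to0$ as $s_0\to\infty$.

It follows that $Q^h(\zeta_s>M\sqrt s)\le C/M^2$ and $Q_n^+(\Phi_-<\frac12)\le\delta(s_0)/c$. Since $Q_n^+$ dominates $\Pi_n$ and $Q_n\propto\Phi_-Q_n^+$,
\begin{align*}
Q_n(\zeta_s\ge M\sqrt s)&\ge\tfrac12\big(\Pi_n(\zeta_s\ge M\sqrt s)-\delta(s_0)/c\big),\\
Q_n(\zeta_s\le-M\sqrt s)&\le4\,\Pi_n(\zeta_s\le-M\sqrt s).
\end{align*}
Choosing first $M$ and then $s_0$ proves the claim.

\emph{Step 2.} Suppose that $h\ne h'$ are minimal and that, for both, $y$ is a limit point of $X_s/s$ along typical paths. Step 1 applies to both. We may assume that $h'/h$ is nondecreasing in $x$. This ratio tends to $0$ along $Q^h$-paths and to $\infty$ along $Q^{h'}$-paths. By \eqref{two}, its value at $(-s,ys-M\sqrt s)$ then tends both to $0$ and to $\infty$, which is absurd.

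For existence, take any limit $h$ as in Step 1. Along a subsequence, $X_s/s\to y$ $Q^h$-a.s. So almost all minimal components of $h$ are of the kind just shown to be unique. This defines $h_y$ for $y\in[-\omega_-,\omega_+]$.

\emph{Step 3.} For any other minimal $h$ we have, say, $\liminf X_s/s>\omega_+$ a.s. Then $\omega_+=c_+<\sigma_+$, and $I=a\int(1-V)<\infty$ a.s.\ by (V2). The function $h\,Q^h[e^{-I}]$ solves the constant coefficient problem with $\rho=\gamma$. Its path law is equivalent to $Q^h$, so it has trivial tail and the function is a multiple of some $k_y^\gamma$. Thus $h$ is a multiple of $k_y^\gamma Q_y[e^I]$. Conversely, this formula defines a minimal solution whenever it is finite.

In that case $h\ge ck_y^\gamma$. If $y<c_++2\sqrt a$, then \eqref{low} with $y'=c_+$ contradicts \eqref{star}. If the side is permeable and $y>c_++2\sqrt a$, take $c'_+<y-2\sqrt a$. By \eqref{ker} and \eqref{R}, the corrected function $k_y^\gamma+Ce^{\eta t}R$ is a supersolution of $\cL$. It bounds $k_y^\gamma Q_y[e^I]=\lim_{s\to-\infty} G_{t,s}k_y^\gamma(s)$.
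\end{proof}

\subsection{Traces and rigidity}
We say that $w\ge0$ has \emph{property} (D) if, for every $\eps>0$, there are $C,\eta$ such that
\[
w\le C\Big(e^{\eta t}+\sum_\pm e^{-(\gamma_\pm-\eps)\xi_\pm}\Big)\quad\text{in }\cC .
\]
Then $w\le Ce^{-\theta\xi}$. Moreover, for every $\theta_0>0$ and all small $\theta$,
\begin{equation}\label{split}
e^{-\theta_0\xi}w\le C(e^{\eta t}w+\cN),
\end{equation}
as one sees by separating $\xi\ge\eps'|t|$ from $\xi\le\eps'|t|$. The next lemma, proved in the appendix, is our source of (D) near a critical line.

\begin{lemma}\label{bdry}
Let $\rho,\eps_0>0$ and $\xi=2\rho|t|-x$. Let $w$ be continuous on $\{0\le\xi\le\eps_0|t|\}$, and in the interior a positive solution of $w_t=w_{xx}+(\rho^2-f)w$. Assume that $f$ is bounded and $-Ce^{\eta t}\le f\le C(w+e^{-\theta\xi})$, and that $w\le Ce^{\eta t}$ for $\xi\ge\eps_0|t|/5$. Assume also that either $w\le1$ everywhere, or $w$ vanishes on $\{\xi=0\}$. Then for every $\eps>0$ there is $\eps'>0$ such that $w\le Ce^{-(\rho-\eps)\xi}$ for $0\le\xi\le\eps'|t|$.
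\end{lemma}

\begin{lemma}\label{hD}
If $\mu\in\cM(S_+\cup(-S_-))$, then $h=\int h_y\,d\mu$ has property {\rm(D)}.
\end{lemma}

\begin{proof}
On a fast side use \eqref{star} and Lemma \ref{bdry} with $\rho=1$.

On a permeable side, $h\le Ce^{\eta t}$ on the ray $x=c'_+|t|$. By \eqref{LY}, $h$ decreases backward along the lines of speed $2\gamma-\eps/2$ issued from this ray. So $h\le Ce^{\eta t}$ for $x\le(2\gamma-\eps)|t|$, and Lemma \ref{bdry} applies with $\rho=\gamma$.

On a shielded side, $Q^h$-almost every path started in $\{x>c'_+|t|\}$ reaches the ray $x=c'_+|t|$. By optional stopping, $h$ lies below any nonnegative supersolution in this region that dominates it on the ray. Now use \eqref{shield} and the corrected $\ee^\gamma_\lambda$.
\end{proof}

Differences of size $O(E)$ turn out to be negligible. The next lemma is the reason why critical fronts need no separate treatment.

\begin{lemma}[Rigidity]\label{rigid}
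Let $d\le1$. Let $\mathbf p\ge0$ be a bounded weak subsolution on $(-\infty,-T]\times\R$ of a cooperative system $\mathbf p_t=\operatorname{diag}(1,d)\mathbf p_{xx}+A\mathbf p$, where $A$ is bounded and has row sums at most $m+Ce^{\eta t}$. Suppose that
\[
\mathbf p\le C(E,E)+o(1)\Theta\quad\text{as }t\to-\infty,\text{ uniformly in }x,
\]
for some nonnegative supersolution $\Theta$. Then $\mathbf p=0$. The same holds for a single equation. Moreover, $G_{t,s}E(s)\to0$ as $s\to-\infty$.
\end{lemma}

\begin{proof}
Assume that $\mathbf p\le(1,1)$. Put $\gamma_0=\min\gamma_\pm$ and $\ell=3/\gamma_0$. For $\zeta\ge-L$ and $t\ge s$ let
\[
\varphi(t,\zeta)=e^{-\gamma_0L}+2C\operatorname{erf}\Big(\frac{\zeta+L+\ell}{2\sqrt{t-s+\ell^2}}\Big).
\]
This function solves the heat equation, and $\varphi(s,\cdot)\ge C$. It satisfies $0\le\varphi_\zeta\le\varphi/\ell$ and $\varphi_{\zeta\zeta}\ge-\varphi/(2\ell^2)$, so $e^{-\gamma_\pm\zeta}\varphi$ is convex. If $B$ is the corrected $B[\varphi]$, then $(B,B)$ is a supersolution, and $B\ge1$ where $\xi_+$ or $\xi_-$ equals $-L$. Comparison on $\{\xi_\pm\ge-L,\ t\ge s\}$ gives $\mathbf p\le(B,B)+\delta_s\Theta$, with $\delta_s\to0$ as $s\to-\infty$. Letting $s\to-\infty$ and then $L\to\infty$, we get $\mathbf p\le Ce^{\eta_0t}(R,R)$. A second comparison, from time $s$ and with the corrected $Ce^{\eta_0s}(R,R)$, gives $\mathbf p=0$.

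The same barrier gives $\limsup_{s\to-\infty} G_{t,s}E(s)\le Ce^{\eta_0t}R$. Writing $G_{t,s}=G_{t,s'}G_{s',s}$ and then letting $s'\to-\infty$ proves the last assertion.
\end{proof}

For $h\in\cH$ we write $w\sim h$ if
\[
|w-h|\le C\big(E+e^{\eta t}(h+R)\big)\quad\text{in }\cC .
\]
It is equivalent to put $w$ in place of $h$ on the right.

\begin{lemma}\label{trace}
{\rm(a)} If $w\sim h$, then $h$ is the trace of $w$.

{\rm(b)} If $w$ has property {\rm(D)} and $|\cL w|\le Ce^{-\theta_0\xi}w$ in $\cC$, then $w\sim h$ for some $h\in\cH$.

{\rm(c)} Let $h\in\cH$ have property {\rm(D)}. Suppose that $w\ge0$ satisfies $\cL w\ge-Ce^{-\theta_0\xi}(h+\cB)$ for $t>s$, and $w(s)\ge\min\{1,h(s)\}$. Then $w\ge h-C(e^{\eta t}h+\cB)$, with constants independent of $s$.
\end{lemma}

\begin{proof}
Part (a) follows from $G_{t,s}E(s)\to0$ and $G_{t,s}R(s)\le CR(t)$.

For (b), by \eqref{B} and \eqref{split}, the functions $w^\pm=w\pm K(e^{\eta t}w+\cB)$ are a supersolution and a subsolution of $\cL$ when $K$ is large. Also $w^-\le0$ on the lateral boundary. So $G_{t,s}\max\{w^-(s),0\}$ increases, as $s\to-\infty$, to some $h\in\cH$ with $w^-\le h\le w^+$.

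For (c), the function $h+\cB$ has property (D). Compare $w$ with $h-Ke^{\eta t}(h+\cB)-K\cB$, which for large $K$ is at most $1$, and is negative on the lateral boundary.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s3}

Here $d=r=1$, and we use Section \ref{s2} with $V\equiv0$. Thus $R=0$ and $E=2e^{2t}\cosh x$.

\emph{Traces.} Let $0\ne(u,v)\in\cE_0$ and $z=u+v$. Start from a point where $z$ is small and move backward along lines of speed $|c|\le2-\eps$. By \eqref{LYe}, $z\le Ce^{\eta t}$ on every closed subcone. Also $z_t=z_{xx}+(1-f)z$ with $0\le f\le Cz$. Lemma \ref{bdry}, applied to $z/2$, shows that $z$ has property (D). Since $|\cL u|\le Czu$ and $|\cL v|\le Czv$, Lemma \ref{trace} gives $u\sim h$ and $v\sim\tilde h$ for some $h,\tilde h\in\cH$.

\emph{Uniqueness.} Let $(u_i,v_i)$, $i=1,2$, have the same traces. Put $p=|u_1-u_2|$ and $q=|v_1-v_2|$, and let $\bar u,\bar v$ be the averages of the two solutions. Kato's inequality gives
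\[
p_t\le p_{xx}+(1-a\bar v)p+a\bar uq,\qquad q_t\le q_{xx}+(1-b\bar u)q+b\bar vp .
\]
The coupling terms cancel in $Y=bp+aq$, so $Y_t\le Y_{xx}+Y$. In $\cC$ we have $Y\le CE+Ce^{\eta t}(h+\tilde h)$. Comparing with $CE+Ce^{\eta s}(h+\tilde h)$ from time $s\to-\infty$ gives $Y\le CE$ in $\cC$. This bound is trivial outside $\cC$. By Lemma \ref{rigid}, $Y=0$.

\emph{Existence.} Let $h,\tilde h\in\cH$; both have property (D) by Lemma \ref{hD}. For any $K\ge1$, let
\[
u^+=\min\{1,h+KE\},\qquad v^+=\min\{1,\tilde h+KE\}
\]
in $\cC$, both extended by $1$. They are supersolutions of the Fisher--KPP equation. The solution of \eqref{LV} with data $(u^+,v^+)(s)$ therefore satisfies $u\le u^+$ and $v\le v^+$. Hence $\cL u\ge-Ce^{-\theta\xi}(h+\cB)$, and similarly for $v$. By Lemma \ref{trace}(c), any limit as $s\to-\infty$ is an element of $\cE_0$ with $u\sim h$ and $v\sim\tilde h$. \qed

\begin{proposition}\label{Vprop}
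Every $V_\nu$ satisfies {\rm(V1)--(V3)}. If $\nu((0,2])=0$, then $U_\nu\le Ce^t$ for $x\ge0$.
\end{proposition}

\begin{proof}
By scaling we take $d=r=1$. Write $U=U_\nu$ and $h=\int k^1_y\,d\nu$. Then $h/2-CE\le U\le2h+CE$ in $\cC$.

(V1). If $y_+=2$, this follows from property (D). Let $y_+<2$ and
\[
\Sigma=C\Big(e^t+\int_{[0,y_+]}\ee^1_{y/2}\,d\nu\Big).
\]
By \eqref{ker}, for large $C$ we have $U\le\Sigma+CE$ on $\{x\ge0\}$ and $U\le\Sigma$ on $\{x=0\}$. Lemma \ref{rigid}, applied to $(U-\Sigma)_+\mathbf 1_{\{x\ge0\}}$, gives $U\le\Sigma$ for $x\ge0$. This proves the last assertion. If $0\le2\lambda\le y_+$ and $c\le c_+$, then $\ee^1_\lambda\le e^{-(c|t|-x)/c}$ at $x=0$ and at $x=c|t|$, and hence in between. This proves (V1).

(V2). Let $c>c_+$. It suffices to show that $U\ge\delta$ on the ray $x=c|t|$. Indeed, \eqref{LYe} along vertical lines then gives a positive lower bound on $\{x\ge c|t|\}$. The maximum principle yields $1-U\le Ce^{-\theta(x-c|t|)}$ there, and $c>c_+$ was arbitrary.

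If $\nu$ has an atom at $2$, then \eqref{ker} gives $U\ge\delta$ on a line $\xi_+=L$, and we again use vertical lines. Otherwise there is $2\lambda\in\supp\nu\cap(0,2)$ with $\lambda+1/\lambda<c$. By \eqref{low}, $U(Nt,2\lambda N|t|)\ge e^{(1-\lambda^2+o(1))Nt}$. For large fixed $N$, apply \eqref{LYe} along the segment from this point to $(t,c|t|)$. If $U$ stayed below $\delta$ on it, then
\[
\log U(t,c|t|)\ge\big(\lambda c-1-\lambda^2-O(1/N)-\eps N-o(1)\big)|t|,
\]
which is positive for small $\eps$. So $U$ reaches $\delta$ on the segment, and by \eqref{LYe} it stays above $\delta$.

(V3). For $|y|<2$ let $g=(k^1_y)_{xx}-\frac{y^2}4k_y^1$. It is a series of exponentials $\ee^1_\lambda$ with $|\lambda|\ge1$, so $g=O(E)$ in $\cC$, with a constant depending on $y$. On the lateral boundary $|g|=2|(k_y^1)_x|\le C$ uniformly in $y$, by \eqref{ker}. Since $G_{t,s}E(s)\to0$, comparison gives $|g|\le CE$ uniformly in $y$. Hence $h+KE$ is convex in $x$ for large $K$. The data $u^+(s)$ used above therefore have the shape described in (V3). By Sturm's theorem applied to the $x$-derivative, the Fisher--KPP flow preserves this shape, and so do limits.
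\end{proof}

\section{Existence of entire solutions}\label{s4}

In this section the parameters are as in Theorem \ref{T2}. Put $c_0=2\sqrt{dr}<2$ and $\kappa=\sqrt{r/d}$. For $c'_\pm\ge c_0$ let
\[
F=\sum_\pm e^{\kappa(\pm x-c'_\pm|t|)},
\]
and let $F_0\ge F$ be the same function with $c'_\pm=c_0$. Both satisfy $F_t\ge dF_{xx}+rF$. On a fast side we take $c'_\pm=c_0$.

\begin{lemma}\label{W}
Let $0\le\tilde u\le1$. Suppose that $\tilde u\le Ce^{\eta t}$ on $\{-c^\sharp_-|t|\le x\le c^\sharp_+|t|\}$ for some $c^\sharp_\pm>c'_\pm$. Let $\tilde V$ solve \eqref{KPP}, and let $\tilde v$ solve the second equation of \eqref{LV} with $u=\tilde u$, both with the same data in $[0,1]$ at time $s$. Then, with constants independent of $s$,
\[
0\le\tilde V-\tilde v\le Ce^{\eta t}(\tilde V+F).
\]
\end{lemma}

\begin{proof}
The difference $w=\tilde V-\tilde v$ solves $w_t-dw_{xx}-r(1-\tilde V-\tilde v)w=rb\tilde u\tilde v$. The right side is at most $Ce^{\eta t}(\tilde V+F)$, because $F\ge e^{\eta|t|}$ outside the given cone. Both $\tilde V$ and $F$ are supersolutions of the operator on the left. So $Ce^{\eta t}(\tilde V+F)$ dominates $w$ for large $C$.
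\end{proof}

\begin{proposition}\label{exist}
For every $\nu\in\cM([-2,2])$ and $\mu\in\cM(S_\nu)$ there is $(u,v)\in\cE_0$ satisfying {\rm(1)} and {\rm(2)} of Theorem \ref{T2} with these measures.
\end{proposition}

\begin{proof}
Let $V=V_\nu$ and $h=\int h_y\,d\mu$. If $h=0$, take $(0,V)$. Otherwise define
\[
\bar u=\min\{1,\ \exp(e^{\eta't})(h+K\cB)\}\ \text{ in }\cC,\qquad\bar u=1\ \text{ outside }\cC .
\]
We choose $K$ large, then $\eta'$ small, and then $T$ large. By Lemma \ref{hD}, $\bar u$ has property (D). Let $\tilde v$ solve the second equation of \eqref{LV} with $u=\bar u$ and $\tilde v(s)=V(s)$. Lemma \ref{W} gives $0\le V-\tilde v\le Ce^{\eta t}(V+F)$. We claim that
\begin{equation}\label{super}
\cL\bar u\ge\bar u\big(a(V-\tilde v)-\bar u\big)\quad\text{where }\bar u<1 .
\end{equation}

On a fast side, $V-\tilde v\le V$. By (V1) and \eqref{split}, $aVh\le C(e^{\eta t}h+\cN)$, with $C$ independent of $K$. Since $\cL\cB\ge\theta^2\cN+aV\cB$ there, \eqref{super} holds.

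On a slow side, $V-\tilde v\le Ce^{\eta t}$ for $0\le x\le c'_+|t|$, and the factor $\exp(e^{\eta't})$ gives \eqref{super} there. Now consider $x\ge c'_+|t|$. By \eqref{LY} and (V2), $h_t\ge0$ at the points of this region with $\xi\ge L$, for some $L$. For large $K$ we have $\bar u=1$ where $\xi\le L$. Hence $\bar u_t\ge0$ and $\bar u_t\ge\bar u_{xx}$ in the region. As $d\le1$, it follows that $\bar u_t\ge d\bar u_{xx}$. The function $w=1-\tilde v$ solves
\[
w_t=dw_{xx}+r(1-w)(b\bar u-w),
\]
and $w\le Ce^{\eta t}$ on the parabolic boundary of the region. The supersolution $b\bar u+Ce^{\eta t}<1$ gives $V-\tilde v\le w\le b\bar u+Ce^{\eta t}$. Since $ab<1$, \eqref{super} follows.

Thus $(\bar u,\tilde v)$ is a supersolution of \eqref{LV} in the competitive order. The solution $(u^s,v^s)$ with data $(\bar u,V)(s)$ satisfies $u^s\le\bar u$ and $\tilde v\le v^s\le V$. In particular $\cL u^s\ge-\bar u^2$, and Lemma \ref{trace}(c) applies. Any limit as $s\to-\infty$ is an element $(u,v)$ of $\cE_0$ with $u\sim h$ and $0\le V-v\le Ce^{\eta t}(V+F_0)$.

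Finally, let $V^s$ solve \eqref{KPP} with data $v(s)$. Then $w=V-V^s\ge0$ solves $w_t=dw_{xx}+r(1-V-V^s)w$, of which $V$ and $F_0$ are supersolutions. So $w\le Ce^{\eta s}(V+F_0)\to0$.
\end{proof}

\section{Asymptotic behavior of entire solutions at $t=-\infty$}\label{s5}

\subsection{Solutions with a resident species}

\begin{lemma}\label{res}
Let $0<a,b<1$ and $d,r>0$. Then $\cE=\cE_0\cup\cE_1\cup\cE_2$ and $\cE_1\cap\cE_2=\{\mathbf e_*\}$. Every $(u,v)\in\cE_2$ satisfies $u\le u_*$, $v\ge v_*$ and $u_t\ge0$.
\end{lemma}

\begin{proof}
Comparison with kinetic solutions started at time $s\to-\infty$ gives $u\le u_*$ and $v\ge v_*$ on $\cE_2$. With the symmetric bounds on $\cE_1$, this gives $\cE_1\cap\cE_2=\{\mathbf e_*\}$.

Suppose that $\inf(u+v)>0$ and $\inf u=0$. By compactness, $v$ is close to $1$ wherever $u$ is small. By \eqref{LYe}, the solution converges to $\mathbf e_2$ as $t\to-\infty$ along some vertical line, and hence locally uniformly. If also $\inf v=0$, it would converge to $\mathbf e_1$ as well. This proves the decomposition.

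It remains to show that $u_t\ge0$ on the compact set $\cE_2$. We may assume $u>0$. By \eqref{LYe} there is $\delta_0$ such that $\partial_cu>0$ wherever $u\le\delta_0$, for $|c|\le\gamma$. So if $u(t,x)\ge\delta_0$, then $u\ge\delta_0$ in a forward cone. By compactness it follows that
\begin{equation}\label{conv}
u(t,x)\ge\delta_0\quad\Longrightarrow\quad u(t+\tau,x)\to u_*\ \text{ as }\tau\to\infty,\ \text{ uniformly on }\cE_2 .
\end{equation}

Write $u^\tau=u(\cdot+\tau,\cdot)$, and similarly $v^\tau$. We claim that, for small $\delta_1$,
\begin{equation}\label{slide}
u\le u^\tau\text{ on }\{u^\tau\le u_*-\delta_1\}\quad\Longrightarrow\quad u\le u^\tau\text{ and }v\ge v^\tau\text{ everywhere}.
\end{equation}
The functions $\phi=\log(u/u^\tau)$ and $\psi=\log(v^\tau/v)$ satisfy
\begin{align*}
\phi_t-\phi_{xx}-(\log uu^\tau)_x\phi_x&=-(u-u^\tau)+a(v^\tau-v),\\
\psi_t-d\psi_{xx}-d(\log vv^\tau)_x\psi_x&=-r(v^\tau-v)+rb(u-u^\tau).
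\end{align*}
Where $\phi>0$ we have $u^\tau>u_*-\delta_1$. By compactness and the strong maximum principle, $v^\tau\le v_*+o(1)$ there as $\delta_1\to0$. Let $\bar\phi$ and $\bar\psi$ be the suprema of the positive parts; both are finite. Passing to the limit along maximizing sequences gives
\[
(u_*-\delta_1)\bar\phi\le a(v_*+o(1))\bar\psi,\qquad v_*\bar\psi\le bu_*\bar\phi .
\]
Since $ab<1$, both suprema vanish. This proves \eqref{slide}.

Where $u\le\delta_0$, we have $u\le u^\tau$ for all $\tau\ge0$. So by \eqref{conv} the conclusion of \eqref{slide} holds for all large $\tau$. Let $\tau^*\ge0$ be minimal such that it holds for all $\tau\ge\tau^*$. If $\tau^*>0$, there are $\tau_n\to\tau^*$ and points at which $u\ge\delta_0$, $u^{\tau_n}<u$ and $u^{\tau_n}\le u_*-\delta_1$. Translating to these points, we get an ordered limit with
\[
\tilde u(0,0)=\tilde u(\tau^*,0)\in[\delta_0,u_*-\delta_1].
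\]
By the strong maximum principle, $\tilde u(-n\tau^*,0)=\tilde u(0,0)$ for all $n\ge0$. This contradicts \eqref{conv}. Hence $\tau^*=0$.
\end{proof}

\subsection{Solutions invading open space}

\begin{proposition}\label{asym}
Under the hypotheses of Theorem \ref{T2}, every $(u,v)\in\cE_0$ satisfies {\rm(1)} of that theorem for some $V=V_\nu$. Moreover:
\begin{itemize}
\item[(a)] $0\le V-v\le Ce^{\eta t}(V+F_0)$.
\item[(b)] On a slow side, for every $\beta\in(b,1)$, we have $v\ge v_*/2$ and $1-v\le\beta u+Ce^{\eta t}$ on $\{\pm x\ge c'_\pm|t|\}$.
\item[(c)] $u$ has property {\rm(D)}, and $u\sim\int h_y\,d\mu$ for some $\mu\in\cM(S_\nu)$.
\end{itemize}
\end{proposition}

\begin{proof}
The case $u\equiv0$ is immediate, so let $u>0$.

\emph{Step 1: the limit $V$.} Start from a point where $u+v$ is small and move backward along lines of speed $|c|<c_0$. By \eqref{LYe}, both components decrease, and $u$ satisfies \eqref{star} for $|y|<c_0$. Since $c_0<2$, \eqref{Har} gives $u\le Ce^{\eta t}$ on $\{|x|\le(c_0+\eta)|t|\}$.

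As $v$ is a subsolution of \eqref{KPP}, the solutions with data $v(s)$ increase, as $s\to-\infty$, to an entire solution $V\ge v$. Lemma \ref{W} gives (a). In particular $V(t,0)\to0$, so $V=V_\nu$ for some $\nu$.

By (V1), $v\le V$ is small along the lines of speed $y\in(-\omega_-,\omega_+)$. So \eqref{LYe} and \eqref{Har} now give \eqref{star} for $u$ in its full range. A second use of Lemma \ref{W} shows that, on a slow side,
\begin{equation}\label{mid}
V-v\le Ce^{\eta t}\quad\text{for }0\le x\le c'_+|t| .
\end{equation}

\emph{Step 2: behind a slow front.} Let $c''\in(c_+,c'_+)$. By \eqref{mid} and (V2), $v\ge1/2$ in a sector around the ray $x=c''|t|$. We have $v_t\ge dv_{xx}+rv(1-b-v)$, and this equation has small, compactly supported stationary subsolutions. Hence $v\ge\delta$ on $\{x\ge c''|t|\}$.

So every limit of translates along points of $\Omega=\{x\ge c'_+|t|\}$ with $t\to-\infty$ belongs to $\cE_2$. By Lemma \ref{res}, and by \eqref{LYe} at points where $u$ is small, we obtain uniformly in $\Omega$
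\[
u\le u_*+o(1),\qquad v\ge v_*-o(1),\qquad u_t\ge-o(1)u\qquad(t\to-\infty).
\]
The function $z=\beta u-(1-v)$ satisfies
\[
z_t-dz_{xx}+rvz=\beta(1-d)u_t+\beta d\,u(1-u-av)+r(\beta-b)uv .
\]
Where $z<0$, we have $1-u-av\ge1-a-(1-ab)u\ge-o(1)$. The right side is therefore nonnegative there for $t\le-T$. Since $z$ is bounded and $z\ge-Ce^{\eta t}$ on the ray $x=c'_+|t|$, the maximum principle gives (b).

\emph{Step 3: fast and permeable sides.} On a fast side, Lemma \ref{bdry} applies to $u$ with $\rho=1$ and $f=u+av$.

On a permeable side, $v$ is close to $1$ at those points of $\Omega$ where $u$ is small. As in Lemma \ref{hD}, \eqref{LYe} gives $u\le Ce^{\eta t}$ for $c'_+|t|\le x\le(2\gamma-\eps)|t|$. By (b), Lemma \ref{bdry} applies with $\rho=\gamma$ and $f=u-a(1-v)$.

\emph{Step 4: shielded sides.} We show that
\begin{equation}\label{small}
u\le Ce^{\eta t}\quad\text{for }0\le x\le2|t| .
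\end{equation}
The function $\min\{u,\gamma^2\}$ is a supersolution of $U_t=U_{xx}+U(\gamma^2-U)$. The solutions $U^s$ that start from it at time $s$ decrease to an entire solution $U\le u$. By (b),
\[
u_t\le u_{xx}+u\big(\gamma^2+Ce^{\eta t}-(1-a\beta)u\big)\quad\text{in }\Omega .
\]
Let $\lambda$ be as in \eqref{shield}. For large $K$, the corrected function $K(U^s+\ee^\gamma_\lambda)$ is a supersolution of this equation. It dominates $u$ at time $s$ and on the ray $x=c'_+|t|$. Hence $u\le C(U+\ee^\gamma_\lambda)$ in $\Omega$.

By Section \ref{s3} and scaling, $U$ has a trace $h'=\int k^\gamma_y\,d\mu'$ in $\{|x|<2\gamma|t|\}$, and $U\ge h'/2-C\ee^\gamma_\gamma$ in the right half of this cone. If $\mu'([0,2\gamma])=0$, Proposition \ref{Vprop} gives $U\le Ce^{\gamma^2t}$ for $x\ge0$, and \eqref{small} follows. We now exclude the other possibilities.

Suppose that $y\in\supp\mu'\cap[0,2\gamma)$, and put $y'=\min\{y,c_+\}$. Then $y-y'<2\sqrt a$ because the side is shielded. On the ray $x=y'|t|$, the bound \eqref{low} for $h'$ is much larger than $\ee_\gamma^\gamma$, and it contradicts \eqref{star} for $u$.

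It remains to exclude an atom at $2\gamma$. By \eqref{ker}, an atom gives $u\ge c|t|\ee^\gamma_\gamma$ on each ray $x=y'|t|$ with $0\le y'<2\gamma$. If $c_+\ge2\gamma$, this contradicts \eqref{star} for $y'$ near $2\gamma$. If $c_+<2\gamma$, put $\zeta=c_+|t|-x$ and $Z=u/\ee^1_{c_+/2}$. Since $2\gamma-c_+\le2\sqrt a$, we get $Z\ge c|t|$ on $\{\zeta=0\}$. In the variables $(t,\zeta)$,
\[
Z_t=Z_{\zeta\zeta}-fZ,\qquad 0\le f=u+av\le Ce^{-\theta\zeta}\quad\text{for }0\le\zeta\le\eps|t| .
\]
Run Brownian motion backward from $\zeta=1$ at time $-s_0$. Its hitting time of $0$ has density comparable to $s^{-3/2}$ for large $s$. Given this time, the path is a three-dimensional Bessel bridge. As in Step 1 of Proposition \ref{martin}, with probability bounded below it stays in the sector and $\int f$ is bounded. The Feynman--Kac formula gives
\[
Z(-s_0,1)\ge c\int_{2s_0}^\infty s^{-3/2}\,s\,ds=\infty,
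\]
a contradiction. This proves \eqref{small}.

\emph{Step 5: the trace.} By Steps 1, 3 and 4, $u$ has property (D). We have $\cL u=u\big(a(V-v)-u\big)$. Also $V-v\le Ce^{-\theta\xi}$ in $\cC$: use (V1) on a fast side, and \eqref{mid} and (b) on a slow side. By Lemma \ref{trace}, $u\sim h$ for some $h\in\cH$. By Proposition \ref{martin}, $h=\int h_y\,d\mu$ for a unique measure $\mu$.

An index outside $S_\nu$ can only lie on a shielded side, say $+$, and then $y\ge c_++2\sqrt a\ge2\gamma$. Suppose that $\mu$ charges such indices. Then $h\ge\int k_y^\gamma\,d\tilde\mu$ for some $\tilde\mu\ne0$ carried by $[2\gamma,2]$. By \eqref{low}, $h\ge e^{o(t)}$ on some ray $x=y'|t|$ with $2\gamma\le y'<2$. But $h\le C(u+E+R)$ is exponentially small on every such ray. Hence $\mu\in\cM(S_\nu)$.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{s6}

\begin{proof}[Proof of Theorem \ref{T2}]
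By Propositions \ref{asym} and \ref{exist}, the map is well defined and onto. Let $(u_i,v_i)\in\cE_0$, $i=1,2$, have the same pair $(\nu,\mu)$. Set
\[
p=(u_1-u_2)_+,\quad q=(v_2-v_1)_+,\quad\underline u=\min\{u_1,u_2\},\quad\underline v=\min\{v_1,v_2\},
\]
and
\begin{align*}
\mathcal A_1&=\partial_t-\partial_{xx}-(1-u_1-u_2-av_1),\\
\mathcal A_2&=\partial_t-d\partial_{xx}-r(1-v_1-v_2-bu_2).
\end{align*}
Then, in the weak sense,
\begin{equation}\label{diff}
\mathcal A_1p\le a\underline u\,q,\qquad\mathcal A_2q\le rb\underline v\,p .
\end{equation}
Also $\mathcal A_1u_1=u_1u_2\ge0$, $\mathcal A_2v_2=rv_1v_2\ge0$ and $\mathcal A_2F_0\ge0$. We check the hypotheses of Lemma \ref{rigid}.

\emph{Row sums.} These are
\[
g_1=1-u_1-u_2-av_1+a\underline u,\qquad g_2=r(1-v_1-v_2-bu_2+b\underline v).
\]
Both are at most $1$ everywhere, since $r\le1$. Behind a slow front, Proposition \ref{asym}(b) with $\beta$ close to $b$ gives
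\begin{align*}
g_1&\le\gamma^2+a(1-v_1)-u_1\le\gamma^2+Ce^{\eta t},\\
g_2&\le r\big((\beta-b)u_2+Ce^{\eta t}-(1-b)v_1\big)\le0 .
\end{align*}
So $g_1,g_2\le m+Ce^{\eta t}$. In particular, $(B,B)$ is a supersolution of \eqref{diff} for every corrected barrier $B$.

\emph{Size of the differences.} Let $B_1$ be the corrected $B[1]$. Since $u_1\sim h$ and $u_2\sim h$ with the same $h$, and $E\ge1$ outside $\cC$,
\[
p\le C(B_1+e^{\eta t}u_1)\quad\text{on the whole line}.
\]
Proposition \ref{asym}(a) gives $V\le C(v_2+F_0)$, and hence $q\le V-v_1\le Ce^{\eta t}(v_2+F_0)$. We improve this bound using the second inequality in \eqref{diff} alone. We have
\[
\mathcal A_2B_1\ge rb\underline vB_1,\qquad\mathcal A_2(e^{\eta t}v_2)\ge\eta e^{\eta t}v_2\ge\eta\underline v\,e^{\eta t}u_1 .
\]
So comparison from time $s$ gives $q\le C(B_1+e^{\eta t}v_2)+Ce^{\eta s}(v_2+F_0)$. Letting $s\to-\infty$ removes the last term. Thus
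\begin{equation}\label{pq}
(p,q)\le C(E,E)+Ce^{\eta t}(u_1+R,\ v_2+R).
\end{equation}

\emph{The supersolution.} Let $B_0\asymp E+R$ be the corrected barrier $B[1]+R$. Fix $0<\eta_1<\min\{\eta,1\}$ and put
\[
\Theta=e^{\eta_1t}\big[(u_1/\eta_1,\ v_2)+K(B_0,B_0)\big].
\]
Then
\begin{align*}
\mathcal A_1\Theta_1-a\underline u\,\Theta_2&\ge e^{\eta_1t}(u_1-a\underline uv_2)\ge0,\\
\mathcal A_2\Theta_2-rb\underline v\,\Theta_1&\ge e^{\eta_1t}\big(\eta_1v_2-rb\underline v\,u_1/\eta_1+\eta_1KB_0\big).
\end{align*}
The last expression is nonnegative where $rbu_1\le\eta_1^2$. Elsewhere, property (D) shows that $E$ is bounded below, so the expression is nonnegative for large $K$. Hence $\Theta$ is a supersolution of \eqref{diff}.

By \eqref{pq}, $(p,q)\le C(E,E)+Ce^{(\eta-\eta_1)t}\Theta$. Lemma \ref{rigid} gives $p=q=0$. Exchanging the two solutions shows that they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
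The first assertion is in Lemma \ref{res}. Let $d\le1$ and $r>0$. We take $V\equiv1$, $\sigma_\pm=2\gamma$, $m\equiv\gamma^2$ and $R=0$. Lemmas \ref{rigid} and \ref{trace} hold with the same proofs. By Section \ref{s3} and scaling, $\cH$ consists of the functions $\int k_y^\gamma\,d\mu$, and they have property (D).

Let $(u,v)\in\cE_2\setminus\{\mathbf e_*\}$. Then $\inf u=0$, and \eqref{LYe} gives $u\le Ce^{\eta t}$ on closed subcones. The maximum principle argument in Step 2 of Proposition \ref{asym} now applies on all of $\R^2$. It gives $1-v\le\beta u$ for every $\beta\in(b,1)$. By Lemmas \ref{bdry} and \ref{trace}, $u$ has property (D) and $u\sim h$ for some $h\in\cH$.

For uniqueness we repeat the preceding proof. Now $g_1\le\gamma^2$ and $g_2\le0$ everywhere, for every $r$. Moreover $r(1-v_1-v_2-bu_2)\le-rv_*/2$. So in the estimate of $q$, the term $Ce^{\eta s}(v_2+F_0)$ is replaced by $e^{-rv_*(t-s)/2}$. The rest is unchanged.

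For existence we use the function $\bar u$ of Proposition \ref{exist} and $\tilde v(s)=1$. The argument given there for the region behind a slow front yields $1-\tilde v\le b\bar u$ on the whole line. The limit solution satisfies $v\ge1-b$ and $u\sim h$. The statement for $\cE_1$ follows by exchanging the species.
\end{proof}

\appendix
\section{Proof of Lemma \ref{bdry}}

In the variables $(t,\xi)$, the function $Z=e^{\rho\xi}w$ solves $Z_t=Z_{\xi\xi}-fZ$, and $Z\le1$ on $\{\xi=0\}$.

\emph{Step 1: a polynomial bound.} We show that there are $N$ and $\eps_1>0$ such that, for large $s$,
\begin{equation}\label{poly}
Z(-s,z)\le\Lambda^N,\qquad\Lambda:=se^{z^2/s},\quad0\le z\le\eps_1s .
\end{equation}
Let $s_1=K\log\Lambda$ and $\xi_1=\eps_0s_1/4$, with $K$ large. If $\eps_1$ is small, $K'$ is large and $K'\log s\le z\le\eps_1s$, then $s_1\le s/2$ and $\xi_1\le z-2$. Consider
\[
D=\{-s<t<-s_1,\ \xi_1<\xi<\eps_0|t|\},\qquad\tilde Z=\min\{Z,\ s^{-2}e^{\rho\xi_1}\}.
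\]
At points of $D$ where $\tilde Z=Z$, we have $w\le s^{-2}$ and hence $f\le Cs^{-2}$. So $\tilde Z$ is a supersolution of $Z_t=Z_{\xi\xi}-Cs^{-2}Z$ in $D$.

At $P=(-s_1,\xi_1+1)$ we have $w\le Ce^{-\eta s_1}\le\Lambda^{-6}$. For $z'\in[z,z+1]$, the Dirichlet heat kernel of $D$ between $P$ and $(-s,z')$ is at least $c\Lambda^{-2}$. Indeed, this holds for the half-line $\{\xi>\xi_1\}$, and the corresponding Bessel bridge stays below $\eps_0|t|$ with probability bounded below. Therefore
\[
\tilde Z(-s,z')\le C\Lambda^{-4}e^{\rho\xi_1}\quad\text{for some }z'\in[z,z+1].
\]
This is below the cutoff level, so the same bound holds for $Z$. Since $e^{\rho\xi_1}$ is a power of $\Lambda$, Harnack's inequality at unit scale gives \eqref{poly}, after a shift of time by one unit.

For $z\le K'\log s$, the bound is trivial if $w\le1$. If instead $w$ vanishes on the boundary, it follows from $O(\log s)$ applications of Harnack's inequality and one application of the Carleson estimate \cite{Sa}.

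\emph{Step 2: the diffusive scale.} By \eqref{poly}, $|f|\le C|t|^{-2}$ for $|t|^{0.4}\le\xi\le|t|^{0.6}$. Let $X$ be the three-dimensional Bessel process started from $\sqrt{s_0}$ at a large time $s_0$. The event $\mathcal G$ that $s^{0.4}<X_s<s^{0.6}$ for all $s\ge s_0$ has probability at least $1/2$. The Feynman--Kac formula gives
\[
\mathbb E\big[Z(-s,X_s)/X_s;\ \mathcal G\big]\le C\quad\text{for all }s\ge s_0 .
\]
Hence, for each large $s$, $Z(-s,\cdot)\le C\sqrt s$ at some point comparable to $\sqrt s$. By the parabolic Harnack inequality, for every $\delta>0$ and all large $s$,
\begin{equation}\label{bulk}
Z(-s,\xi)\le C_\delta\sqrt s\quad\text{for }\delta\sqrt s\le\xi\le\sqrt s/\delta .
\end{equation}

\emph{Step 3: down to the boundary.} For large $K$, the function $Y=\max\{1,\exp(-Ke^{\eta t})Z\}$, extended by $1$ to $\xi<0$, is a subsolution of the heat equation. Let
\[
M(s)=\sup\{Y(t,\xi):\ s\le|t|\le2s,\ \xi\le\sqrt{|t|}\}.
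\]
We apply the mean value inequality on boxes of size $s\times\sqrt s$. The strip $0\le\xi\le\delta\sqrt s$ occupies a fraction $O(\delta)$ of such a box, and \eqref{bulk} controls the rest. Hence
\[
M(s)\le C_\delta\sqrt s+C\delta\big(M(s)+M(2s)\big).
\]
By \eqref{poly}, $M$ grows at most polynomially. For small $\delta$, iteration therefore gives $M(s)\le C\sqrt s$.

Since $Y=1$ on $\{\xi=0\}$, comparison with the heat equation on $(-2s,-s)\times(0,\sqrt s)$ gives $Z(-s,\xi)\le C(1+\xi)$ for $0\le\xi\le\sqrt s$. For $\sqrt s\le\xi\le\eps's$, \eqref{poly} gives $Z\le\xi^{2N}e^{N\eps'\xi}$. Taking $\eps'<\min\{\eps_1,\eps/N\}$ completes the proof. \qed

\end{document}
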